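# Stable spatial and quasi-periodic patterns in the optically driven Klein–Gordon lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern formation in a damped Klein–Gordon lattice with cubic and quartic anharmonicity, driven by a uniform periodic field, is treated rigorously for weak coupling and still weaker damping. Every commensurate wave number inside the band supports a spatial pattern that is exponentially stable on the infinite lattice. The limiting stability region of the period-four pattern is found in closed form. Across one of its boundaries a spatio-temporal pattern appears, with spatial period eight and two incommensurate frequencies. It solves the full equations of motion and requires no noise. At the same parameter values it is attracting on every ring that accommodates it, and it is nonlinearly stable on the infinite lattice.

## I. Introduction

A uniform periodic field can break the translational symmetry of an anharmonic lattice. Burlakov [1,2] found that modulation instability (MI) in the driven Klein–Gordon (KG) lattice produces patterns composed of a few lattice spatial modes (LSMs). He computed the 3-LSM and 4-LSM patterns, of periods four and six, in the rotating wave approximation and determined their stability numerically. No period-two pattern was found. Simulations of 60 particles with noise [2] also showed patterns modulated in time. These were followed for about a hundred periods of the field, and their long-time stability remained unsettled.

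Later numerical and approximate studies treated two-dimensional KG lattices [3], the Fermi–Pasta–Ulam chain [4] and Bose–Hubbard arrays [5]. Rigorous continuation from uncoupled oscillators [6] requires several states of a single oscillator, whereas the patterns of Ref. [2] occur where the single-oscillator response is unique.

The closest theorems concern the continuous Lugiato–Lefever equation. It has small stationary patterns that are diffusively stable, both spectrally [7] and nonlinearly [8]. Its oscillating patterns, including antiphase oscillations of neighbouring peaks, have been computed numerically [9]. I know of no earlier proof that a uniformly driven lattice of this kind has a pattern, modulated in both space and time, that remains stable at arbitrary lattice length.

The present paper gives such a proof (Theorem 3). It also determines the stability region of the 3-LSM pattern (Theorem 1) and constructs stable patterns of every period (Theorem 2). For soft anharmonicity, all of these lie on the monostable side of the resonance considered in Ref. [2].

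## II. Envelope equation and MI in the Klein–Gordon lattice

The equations of motion are
$$
\ddot U_n+\gamma\dot U_n+\omega_0^2U_n+K_2(2U_n-U_{n-1}-U_{n+1})+K_3U_n^2+K_4U_n^3=E_0e^{i\omega t}+c.c. \tag{1}
$$
Fix $\omega_0>0$, $K_3$ and $K_4$ such that the classical effective anharmonicity [10]
$$K=K_4-\frac{10K_3^2}{9\omega_0^2}$$
is nonzero. Put $\sigma=-\operatorname{sgn}K$, so that $\sigma=1$ for a soft lattice.

Choose a wave number $q\in(0,\pi]$ such that $q/2\pi$ is rational, with least denominator $N$. Replace $(K_2,\omega,E_0)$ by parameters $(J,d,A)$, where $\sigma J>0$:
$$
K_2=\sigma J\gamma\omega,\qquad \omega^2=\omega_0^2+2K_2(1-\cos q)+\sigma\gamma\omega d,\qquad E_0=2K_2(1-\cos q)AV. \tag{2}
$$
Here $V=(\gamma\omega/3|K|)^{1/2}$. Throughout, $|J|$ is first taken large and then $\gamma$ is taken small. Thus $\gamma\omega_0\ll K_2\ll\omega_0^2$.

Introduce the exact coordinates
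$$\psi_n=-\frac{1}{2V}\Big(U_n+\frac{i\sigma}{\omega}\dot U_n\Big)e^{i\sigma\omega t},\qquad U_n=-V(\psi_ne^{-i\sigma\omega t}+c.c.).$$
Equation (1) will be compared with the discrete Lugiato–Lefever equation [11] in the time $\tau=\gamma t/2$:
$$
i\psi_\tau+JL(\psi-A)+G(\psi)=0, \tag{3}
$$
$$(L\psi)_n=\psi_{n+1}+\psi_{n-1}-2\psi_n\cos q,\qquad G(\psi)=(i+d+|\psi|^2)\psi .$$
Let $\mathcal P$ be the map of Eq. (1) over one period of the field, and let $\mathcal Q=\mathcal P^{\lfloor\omega_0/\pi\gamma\rfloor}$.

A $2\pi/\omega$-periodic pattern is called *exponentially stable* if all sufficiently small perturbations in $\ell^\infty(\mathbb Z)$ decay exponentially in that norm. This covers all rings whose length is a multiple of $N$, with constants independent of the length.

**Lemma 1.** *As $\gamma\to0$, $\mathcal Q$ converges to the time-one map of Eq. (3) near any bounded trajectory in $\ell^\infty$, together with any fixed number of derivatives in the initial data and in $(J,d,A)$. An $N$-periodic equilibrium of (3) with spectrum in $\operatorname{Re}\lambda<0$ yields a nearby exponentially stable $N$-periodic pattern of (1).*

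*Proof.* Equation (1) has the form $\dot\psi=Vf_1(\psi,t)+V^2f_2(\psi,t)$, where $f_1,f_2$ are time-periodic polynomial maps of $\ell^\infty$. The term $f_1$ comes from $K_3U^2$ and has zero time average. Two averaging transformations, each within $O(V)$ of the identity, remove the time dependence up to an error $O(V^3)$.

The static displacement and the second harmonic contribute $(-4+\frac23)K_3^2/\omega^2$ to the resonant cubic coefficient. That coefficient is therefore $3K+O(\gamma)$, and the averaged equation is (3). Gronwall's inequality for the equation and its variational equations gives an error $O(V)$ over times $O(1/\gamma)$.

Near a stable equilibrium, some iterate of the time-one map contracts a small ball strictly into itself. The same iterate of $\mathcal Q$ does so too. Its unique fixed point is also fixed by the shift through $N$ sites and by the near-identity map $\mathcal P$, since both commute with $\mathcal Q$. ∎

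In the same way, an equilibrium that is nondegenerate among $N$-periodic sequences persists by the implicit function theorem, and linear instability persists with it.

For large $|J|$, Eq. (3) has a uniform solution $A+O(1/J)$. For $\sigma=1$ it is the only uniform solution, because the detuning $d+2J(1-\cos q)$ is positive. To leading order, a perturbation of wave number $k$ has growth rates
$$-1\pm\sqrt{A^4-(d+2A^2+Jl(k))^2},\qquad l(k)=2(\cos k-\cos q).$$
MI therefore requires $A>1$. In this range it is convenient to use parameters $r,s>0$:
$$
A^2=p=\sqrt{1+s^2},\qquad d=s-r-2p. \tag{4}
$$

## III. Pattern solutions and their stability

### A. Perturbations of arbitrary wave number

Let $\Pi$ be the orthogonal projection of $N$-periodic sequences onto the modes $e^{\pm iqn}$, and put $\varepsilon=1/J$. Equilibria of (3) are the zeros of
$$
\mathcal F(\psi,\varepsilon)=\Pi G(\psi)+(1-\Pi)[L(\psi-A)+\varepsilon G(\psi)]. \tag{5}
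$$
At $\varepsilon=0$, the uniform mode pumps the pair $\pm q$ parametrically, as in the theory of parametric spin waves [12]. All equilibria below converge to standing waves $A+a\cos(qn+\varphi)$.

A perturbation $u$ and its conjugate $w$, treated as independent, satisfy
$$
\begin{aligned}
u_\tau&=-u+i(JL+d+2|\psi|^2)u+i\psi^2w,\\
w_\tau&=-w-i(JL+d+2|\psi|^2)w-i\bar\psi^2u .
\end{aligned} \tag{6}
$$
For each Bloch number $\xi$, the modes $k\in\xi+(2\pi/N)\mathbb Z$ give a $2N\times2N$ matrix. The spectrum in $\ell^\infty$ is the union of the spectra of these matrices, since the inverse of an analytic Bloch symbol has a summable kernel.

Each matrix consists of the diagonal entries $\pm iJl(k)$ and a part that is independent of $\xi$ and converges as $|J|\to\infty$. Consider any sequence $(J,\xi)$ with $|J|\to\infty$. Along a subsequence, each difference of diagonal entries either converges or tends to infinity. Call a maximal set of modes with bounded differences a *cluster*.

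Near the frequency of one cluster, eliminating the other modes by a Schur complement changes its block by $o(1)$. Hence the eigenvalues, after subtraction of the cluster frequencies, converge with multiplicity to those of the limiting blocks. Strict stability of all possible limiting blocks therefore implies stability for all $\xi$ when $|J|$ is large.

A cluster is *fast* if $|Jl(k)|\to\infty$ in it. It cannot contain both $u_k$ and $w_k$, so a constant added to $\psi^2$ does not affect its block. Taking the Hermitian part of (6) gives, for any constant $c$,
$$
\operatorname{Re}\lambda\le-1+\|\psi^2-c\|_\infty. \tag{7}
$$
If a cluster contains only $u$-modes or only $w$-modes, then $\operatorname{Re}\lambda=-1$.

For $N\ge3$, the only other cluster is the *slow* one. It consists of $u$ and $w$ at $k=\pm q+\xi$, with $\kappa=2J\xi\sin q$ bounded. In the cosine and sine basis its eigenvalue equation is
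$$
\det\begin{pmatrix}M_1&-\kappa\Sigma\\-\kappa\Sigma&M_2\end{pmatrix}=0,\qquad
M_j=\begin{pmatrix}\alpha_j+i(\lambda+1)&\beta_j\\ \bar\beta_j&\alpha_j-i(\lambda+1)\end{pmatrix}, \tag{8}
$$
with $\Sigma=I$. Here $\alpha_1,\beta_1$ are the averages of $d+2|\psi|^2$ and $\psi^2$ with normalized weight $\cos^2(qn+\varphi)$. For $\alpha_2,\beta_2$ the weight is $\sin^2(qn+\varphi)$. The mixed averages vanish in all cases used below.

We shall also meet (8) with $\Sigma=\operatorname{diag}(1,-1)$. Taking the lower signs in that case, define
$$\Delta_j=\alpha_j^2+1-|\beta_j|^2,\qquad T=\alpha_1\alpha_2-1\pm\operatorname{Re}\beta_1\bar\beta_2,$$
$$R=\Delta_1+\Delta_2+2T=(\alpha_1+\alpha_2)^2-|\beta_1\mp\beta_2|^2 .$$

**Lemma 2.** *Suppose that $\Delta_1,\Delta_2\ge0$ are not both zero, $T<0$, and $R\ge-4$. Then all roots of (8) have $\operatorname{Re}\lambda<0$ for all real $\kappa$, with one exception. If $\Delta_1\Delta_2=0$, there is a simple zero root at $\kappa=0$, which continues as*
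$$\lambda=\frac{T\kappa^2}{\Delta_1+\Delta_2}+O(\kappa^4). \tag{9}$$

*Proof.* With $z=(\lambda+1)^2-1$, the determinant equals
$$\det(\Sigma M_1\Sigma M_2-\kappa^2)=(z+\Delta_1)(z+\Delta_2)+2\kappa^2(z-T)+\kappa^4 .$$
Both values of $\lambda$ belonging to $z$ are stable exactly when $(\operatorname{Im}z)^2<-4\operatorname{Re}z$. Apart from the stated exception, the quadratic in $z$ has positive coefficients, so its real roots are negative. Its nonreal roots satisfy
$$\operatorname{Re}z=-\kappa^2-\tfrac12(\Delta_1+\Delta_2),\qquad(\operatorname{Im}z)^2=-R\kappa^2-\tfrac14(\Delta_1-\Delta_2)^2\le4\kappa^2 ,$$
so they are stable too. Expansion at $z=\kappa=0$ gives (9). ∎

The equilibria below are analytic in $\varepsilon$. The Schur complements leading to (8) are then analytic in $(\kappa,\varepsilon,r,s)$, and so are their simple eigenvalues. In particular, derivatives of these eigenvalues converge as $|J|\to\infty$.

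### B. The 3-LSM pattern

For $q=\pi/2$, the sequence $A+a\cos(\pi n/2)$ is a zero of (5) at $\varepsilon=0$ if
$$(i+d+2p+|a|^2)a+p\bar a=0. \tag{10}$$
A solution is given by $a^2=r(i-s)/p$, for which $|a|^2=r$. Put
$$\zeta=p+s,\qquad \eta=\sqrt{\zeta r/2},\qquad x=\eta/\zeta,$$
and choose the sign of $a$ so that $Aa=-(x+i\eta)$. The other sign gives the same pattern shifted by two sites. Define
$$
\Delta_\pm=p^2+pr-2rs-\tfrac14r^2\mp x(4s-r). \tag{11}
$$

**Theorem 1.** *Let $q=\pi/2$ and $r\ne2s$. For large $|J|$ and then small $\gamma$, Eq. (1) has a period-four pattern with envelope close to $A+a\cos(\pi n/2)$. It is exponentially stable if*
$$2s<r<2p,\qquad\Delta_+>0. \tag{12}$$
*It is linearly unstable if any of these inequalities is strictly reversed.*

*Proof.* In the slow cluster,
$$\alpha_1=s+r,\quad\beta_1=p+a^2,\quad\alpha_2=s-r,\quad\beta_2=p .$$
Thus $\Delta_1=4rs$, $\Delta_2=r(r-2s)$ and $R=4s^2-r^2$. Since $\Delta_1\Delta_2\neq0$, the implicit function theorem applied to (5) gives an equilibrium, which is even in $n$.

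By symmetry it suffices to take $0\le\xi\le\pi/4$. Because $l(k+\pi)=-l(k)$, the modes $u_k$ and $w_{k+\pi}$ always share a cluster. These four pairs have frequencies $\pm2J\cos\xi$ and $\pm2J\sin\xi$. A pair that forms a cluster by itself gives
$$\lambda=-1\pm\sqrt{r^2/4-s^2},$$
which is stable exactly when $r<2p$.

Pairs merge only in the slow cluster or when $\kappa=\sqrt2J(\xi-\pi/4)$ is bounded. In the latter case there are two conjugate clusters, at frequencies $\pm\sqrt2J$. For the first, use the basis $\cos(\pi n/4)$, $i\sin(\pi n/4)$ for $u$, and $(-1)^n$ times this basis for $w$. We have
$$
\begin{aligned}
d+2|\psi_n|^2&=s+r(-1)^n-4x\cos(\pi n/2),\\
\psi_n^2&=p+\tfrac12a^2+\tfrac12a^2(-1)^n+2Aa\cos(\pi n/2).
\end{aligned}
$$
This gives (8) with $\Sigma=\operatorname{diag}(1,-1)$ and
$$\alpha_{1,2}=s\mp2x,\qquad\beta_{1,2}=\tfrac12a^2\pm Aa. \tag{13}$$
Hence $\Delta_{1,2}=\Delta_\pm$, and again $R=4s^2-r^2$.

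Put $v=\zeta(2p-r)=\zeta^2+1-2\eta^2$. The strip $2s<r<2p$ becomes $0<v<2$, and $s>0$ becomes $v>2-2\eta^2$. Substitution in (11) gives
$$
\begin{aligned}
4\zeta^2\Delta_+&=v^2-8v\eta+8\eta(\eta+1)(2-\eta^2),\\
4\zeta^2\Delta_-&=v^2+8v\eta+8\eta(\eta-1)(2-\eta^2).
\end{aligned} \tag{14}
$$
In the strip, $\Delta_+\ge0$ forces $\eta<\sqrt2$. It then follows that $\Delta_->0$. This is evident for $\eta\ge1$, and for $\eta<1$ it follows from $v>2(1-\eta^2)>(1-\eta)(2-\eta^2)$.

Under (12), both four-mode blocks thus have positive $\Delta_j$ and $-4<R<0$. Consequently $T<0$, and Lemmas 1 and 2 give stability. If $r<2s$ or $\Delta_+<0$, one block has a positive root $z=-\Delta_j$ at $\kappa=0$. If $r>2p$, the isolated pairs are unstable. ∎

### C. Patterns of every period

**Theorem 2.** *Let $q\in(0,\pi]$ be any rational multiple of $2\pi$, and assume $\sigma=1$ if $q=\pi$. For $(d,A)$ in a nonempty open set, large $|J|$ and then small $\gamma$, Eq. (1) has an exponentially stable pattern of minimal period $N$, with envelope close to $A+a\cos(qn+\varphi)$.*

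*For $N\ge5$ one may take any $0<3s<r\le1/10$, except for at most one value of $r$ for each $s$ when $N$ is odd.*

*Proof.* Theorem 1 covers $N=4$.

**Period two.** Equation (10) applies to $A+a(-1)^n$ and has the same nondegenerate solution. Since $l(k)\ge0$, fast clusters do not mix $u$ and $w$. The remaining block is the matrix $M_1$ of Theorem 1 with $\alpha_1$ increased by $\kappa=Jl(k)\ge0$. It gives $z=(r-s)^2-(r+s+\kappa)^2<0$.

**Period three.** A sequence with cell $(X,Y,Y)$ is a zero of (5) at $\varepsilon=0$ if $G(X)=G(Y)$ and $A=(X+2Y)/3$. An overall phase makes $A$ positive. For $d=-2$, $X=1+i$, $Y=1$,
$$\alpha_1=\tfrac43,\quad\beta_1=\tfrac{1+4i}3,\quad\alpha_2=0,\quad\beta_2=1,$$
so that $\Delta_1=\frac89$, $T=-\frac23$ and $R=-\frac49$. Now decrease $Y$ slightly and solve for $X$, which is possible because $\det DG(1+i)=1$. Then $\Delta_2=(Y^2-1)(3Y^2-5)>0$, and Lemma 2 applies.

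Let $k,k',k''$ be the three wave numbers of a Bloch matrix. A fast cluster can contain $u_k$ and $w_{k'}$ only if $l(k)+l(k')=2(1-\cos k'')$ tends to zero. It then contains only these two modes. Their coupling $|X^2-Y^2|/3$ is close to $\sqrt5/3<1$, so this block is stable as well.

**Periods $N\ge5$.** Now (5) vanishes at $\varepsilon=0$ on the whole circle $A+a\cos(qn+\varphi)$, with $\frac34a^2=r(i-s)/p$. Multiply $\psi$ by $e^{-i\vartheta}$, where $\vartheta=\arg a$. Then
$$\alpha_1=s+r,\quad\beta_1=r-s-i,\quad\alpha_2=s-\tfrac r3,\quad\beta_2=\tfrac r3-s-i .$$
Therefore $\Delta_1=4rs$, $\Delta_2=0$, $T=2s(s-r/3)<0$ and $R>0$. Fast clusters are stable by (7), because $2A|a|+|a|^2<0.9$ in the stated range. It remains to show that the lattice pins the free phase $\varphi$.

Seek a formal solution $\psi_n=\sum_j\varepsilon^j\Psi_j(\theta)$, with $\theta=qn+\varphi$ and even trigonometric polynomials $\Psi_j$. Let $G_j$ be the coefficient of $\varepsilon^j$ in $G(\psi)$. The recursion is $L\Psi_{j+1}=-G_j$, where $L$ multiplies $\cos m\theta$ by $l_m=l(mq)$. The $\cos\theta$ term of $\Psi_j$ is chosen to cancel that of $G_j$, which is possible because $\Delta_1\ne0$.

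Inductively, $\deg\Psi_j\le2j+1$ and $\deg G_j\le2j+3$. The first obstruction is a term $\Gamma\cos(N-1)\theta$ in $G_g$, where $g=\lceil N/2\rceil-2\ge1$. Removing all other terms of $G_g$ gives an approximate solution with
$$
\mathcal F=\varepsilon^g\Gamma(\cos N\varphi\cos\theta+\sin N\varphi\sin\theta)+O(\varepsilon^{g+1}). \tag{15}
$$

To compute $\Gamma$, put $c=|a|/2$. Write the coefficients of $e^{i(2j+1)\theta}$ and $e^{2ij\theta}$ in $\Psi_j$ as
$$c^{2j+1}t_j\quad\text{and}\quad c^{2j}A(f_j\cos\vartheta-ih_j\sin\vartheta).$$
Then $t_0=f_0=h_0=1$ and
$$t_{j+1}=-\frac{(t^3)_j}{l_{2j+3}},\qquad f_{j+1}=-\frac{3(t^2f)_j}{l_{2j+2}},\qquad h_{j+1}=-\frac{(t^2h)_j}{l_{2j+2}},$$
where products are convolutions in the index $j$. Hence
$$
\Gamma=\begin{cases}2c^{N-1}(t^3)_g,&N\text{ even},\\ 2c^{N-1}A\,[3(t^2f)_g\cos\vartheta-i(t^2h)_g\sin\vartheta],&N\text{ odd}.\end{cases}
$$

Only the $l_m$ with $2\le m\le N-2$ occur. For $q=2\pi/N$ they are all negative, so $(t^3)_g$ and $(t^2f)_g$ are positive. These two numbers are rational functions of $\cos q$ with rational coefficients. For any other $q$ with denominator $N$, $\cos q$ is a Galois conjugate of $\cos(2\pi/N)$, so both remain nonzero. Also $\cos\vartheta\ne0$, because $a^2$ is not real. Thus $\operatorname{Re}\Gamma\neq0$.

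On the sine mode, the linearization of $G$ maps $u_1+iu_2$ to $2u_2[-1+i(s-r/3)]$. Lyapunov–Schmidt reduction of (15) therefore gives the analytic scalar equation
$$\varepsilon^g\big\{[(s-r/3)\operatorname{Re}\Gamma+\operatorname{Im}\Gamma]\sin N\varphi+O(\varepsilon)\big\}=0.$$
The square bracket is nonzero for even $N$. For odd $N$ it vanishes for at most one $r$, since $\vartheta$ depends only on $s$.

We obtain $2N$ simple zeros with alternating slopes. The Jacobian determinant of (5) equals the slope times a continuous nonvanishing factor, so it alternates in sign too. At $\xi=0$, all eigenvalues but one have negative real parts. The remaining real eigenvalue is therefore negative at every second zero. Choose such a zero.

The real part of this eigenvalue is even in $\kappa$, because the original equations are real. By (9), it is strictly concave on a fixed interval around $\kappa=0$ for large $|J|$, so it is negative there. Lemma 2 and (7) cover the rest of the spectrum, and Lemma 1 completes the proof. ∎

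## IV. Formation of spatio-temporal patterns

Return to $q=\pi/2$. Let $\mathcal H$ be the boundary arc of (12) on which $\Delta_+=0$ and $0<v<2$. By (14), $\Delta_+>0$ for $\eta\le1$ and $\Delta_+<0$ for $\eta\ge\sqrt2$. Thus $\mathcal H$ contains a point for each $v\in(0,2)$, and on it
$$1<\eta<\sqrt2,\qquad\zeta^2<5,\qquad\partial_v\Delta_+<0,\qquad\Delta_->0. \tag{16}$$
From now on $(\eta,v)$ replace $(r,s)$ as parameters.

**Theorem 3.** *Fix any $(\eta,v_*)\in\mathcal H$. For large $|J|$ there is a threshold $v_H(J)=v_*+O(1/J)$ with the following property. Take a compact interval $I$ of such $J$, and put $v=v_H(J)+\delta$ with $\delta>0$ sufficiently small. For small $\gamma$, and all $J\in I$ outside a set whose measure tends to zero with $\gamma$, Eq. (1) has an invariant torus of quasi-periodic solutions*
$$U_n(t)=\mathcal U_n(\omega t,\theta),\qquad\theta=\sigma\nu t+\theta_0,\qquad\mathcal U_{n+8}=\mathcal U_n ,$$
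*with $\nu/\omega$ irrational. To leading order, $\nu=K_2/(\sqrt2\,\omega)$ and the envelope is*
$$
A+a\cos\frac{\pi n}2+b\Big(e^{i\theta}\cos\frac{\pi n}4+e^{-i\theta}\cos\frac{3\pi n}4\Big),\qquad|b|\asymp\sqrt\delta. \tag{17}
$$

*(a) On every ring whose length is a multiple of eight, the torus is exponentially attracting, with asymptotic phase.*

*(b) On the infinite lattice, every sufficiently small initial perturbation in $\ell^1$ decays in $\ell^\infty$ as $O(t^{-1/2})$.*

The parameters in (a) do not depend on the ring, although the rate of attraction does. This section constructs a stable cycle of Eq. (3). Section V transfers it to Eq. (1).

### A. The Hopf bifurcation

On $\mathcal H$, Lemma 2 and the proof of Theorem 1 leave just one critical eigenvalue and its conjugate. This eigenvalue is simple, belongs to the cosine block of (13), and is critical only at $\kappa=0$. Reflection makes it even in $\kappa$ for finite $J$ as well.

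By (16), it crosses the imaginary axis transversally at an analytic threshold $v_H(J)$, with instability for $v>v_H$. From now on use a cell of eight sites, so that the critical Bloch number is $\xi=0$. At the threshold, (9) gives
$$
\lambda(\xi)=i\Omega-D\xi^2+O(\xi^4),\qquad\Omega=\sqrt2J+O(1/J),\qquad\frac D{2J^2}\to\frac{|T|}{\Delta_-}>0. \tag{18}
$$
The rest of the spectrum lies in the open left half-plane.

Put $B=A+a$. In the limit $|J|\to\infty$, the cosine block has entries
$$S=d+p+|B|^2=s-2x,\qquad P=\tfrac12(B^2-p),$$
and growth rate $-1+\sqrt{|P|^2-S^2}$. Its critical mode is the last term of (17), with $b^2/|b|^2=-P/(S+i)$.

Write the Hopf normal form as $\mathsf b_\tau=\lambda\mathsf b-\ell|\mathsf b|^2\mathsf b$, normalized by $|\mathsf b|=|b|$.

**Lemma 3.** *At every point of $\mathcal H$, the coefficient $\ell$ has a real, positive limit as $|J|\to\infty$.*

*Proof.* Let $\mathcal L$ be the linearization on 8-periodic sequences. The standard formula for $\ell$ [13] has three terms: the direct cubic term, the feedback of the mean response through $\mathcal L^{-1}$, and the feedback of the second harmonic through $(2i\Omega-\mathcal L)^{-1}$.

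The eigenvalues of $L$ are $0,\pm\sqrt2,\pm2$. None equals $\pm2\sqrt2$, so the third term is $O(1/J)$. The operator $\mathcal L^{-1}$ converges to the inverse of the slow block, extended by zero. The critical left and right eigenvectors also converge.

The critical mode equals $\pm2b\cos\theta$ at $n=0,4$, vanishes at $n=2,6$, and equals $\pm i\sqrt2\,b\sin\theta$ at odd sites. Projecting its cubic term shifts $S$ by $(\frac32+\frac34)|b|^2=\frac94|b|^2$. Its mean quadratic term adds $2B|b|^2+\bar Bb^2$ to the left side of (10) and has no sine component.

Write the resulting change of $a$ as $a(u_1+iu_2)|b|^2$, and set
$$W=\bar aB=r-x+i\eta,\qquad Y=\bar B\big(A+\tfrac a2\big)=p+\tfrac r2-\tfrac{3x}2+\tfrac{i\eta}2 .$$
Linearizing (10) gives
$$
2(ru_1-u_2)+2isu_2=-F/r,\qquad F=2W-\frac{rY}{S+i}. \tag{19}
$$
The quantity $-\ell|b|^2$ is the first-order change of the growth rate under these two effects. Since $|P|^2-S^2=1$ on $\mathcal H$,
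$$
\lim\ell=\tfrac94S+\operatorname{Re}\big[(2S\bar W-r\bar Y)(u_1+iu_2)\big]. \tag{20}
$$

It remains to check signs. From $\zeta^2-1<2\eta^2<4\eta$ we get $S<0$. Since $r=2\eta x>2x$ and $x<2p$, both $W$ and $Y$ have positive real and imaginary parts. Now $F=2W+rY(|S|+i)/(1+S^2)$, so
$$\operatorname{Im}F>2\eta,\qquad\operatorname{Re}F>2(r-x)-\tfrac12r\eta>0 .$$
By (19), $u_2<-\eta/(rs)$ and $u_1<0$. All contributions to the second term of (20) are therefore positive. Keeping just one of them gives
$$\lim\ell>|S|\Big(\frac{2\eta^2}{rs}-\frac94\Big)=|S|\Big(\frac{2\zeta^2}{\zeta^2-1}-\frac94\Big)>\frac{|S|}4,$$
where the last step uses $\zeta^2<5$. ∎

The bifurcation is thus supercritical along the whole arc. For small $\delta>0$, Eq. (3) has a cycle that is even in $n$ and has the form (17), with $|b|^2\sim\operatorname{Re}\lambda(0)/\operatorname{Re}\ell$.

### B. Long-wave perturbations of the cycle

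By (18) and Lemma 3, for large $|J|$,
$$\operatorname{Re}\ell>0,\qquad\operatorname{Re}D>0,\qquad\operatorname{Re}(\ell\bar D)>0. \tag{21}$$
The last inequality is the Benjamin–Feir–Newell condition [14]. We verify that it implies stability here.

Fix $J$, and let $\epsilon$ be the Hopf amplitude. By continuity, only the two Floquet exponents near zero at small $(\epsilon,\xi)$ need examination. Spectral projection of the Floquet operator represents them as the eigenvalues of an analytic matrix
$$
-\epsilon^2\begin{pmatrix}\ell&\ell\\ \bar\ell&\bar\ell\end{pmatrix}-\xi^2\begin{pmatrix}D&0\\0&\bar D\end{pmatrix}+O_3,
$$
where $O_3=O((|\epsilon|+|\xi|)^3)$. The first term comes from the normal form and the second from (18). There is no $\epsilon\xi$ term. Indeed, the order-$\epsilon$ perturbation changes the temporal harmonic by one, whereas the two critical modes have harmonics $+1$ and $-1$.

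Reflection and complex conjugation show that the trace and determinant are real and even in $\xi$. The determinant vanishes at $\xi=0$ by invariance under time translation. Hence
$$\operatorname{tr}=-2\epsilon^2\operatorname{Re}\ell-2\xi^2\operatorname{Re}D+O_3,\qquad\det=\xi^2\big[2\epsilon^2\operatorname{Re}(\ell\bar D)+|D|^2\xi^2+O_3\big].$$
By (21), the trace is negative, and the determinant is positive for $\xi\neq0$. For small $\delta$, uniformly in $J\in I$, this proves the following property.

**(S)** *All Floquet exponents of the cycle, for all $|\xi|\le\pi/8$, have negative real parts, except for a simple zero exponent at $\xi=0$. That exponent continues as $-D_0\xi^2+O(\xi^4)$, with $D_0>0$.*

## V. Stability of the spatio-temporal patterns in the full lattice

### A. Quasi-periodic motion

Among 8-periodic sequences, the cycle is a normally attracting circle. The time-one map rotates it through an angle $\Omega(J)$, and $\Omega'>1$ on $I$ by (18), if $\delta$ is small. We use two classical results.

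* Such a circle persists under smooth small perturbations of the map, with any prescribed finite smoothness, including dependence on parameters. It is the maximal invariant set in a fixed neighbourhood [15].
* Fix Diophantine constants and an integer $k$. A circle diffeomorphism whose rotation number satisfies that Diophantine condition, and which is close enough to a rotation in sufficiently many derivatives, is conjugate to a rotation by a map $C^k$-close to the identity [16].

By Lemma 1, $\mathcal Q$ has an invariant circle of even sequences. Its rotation angle $\rho(J)$ is continuous and converges uniformly to $\Omega(J)$ as $\gamma\to0$.

The measure estimate follows Herman's argument [16]. Let $I_\gamma$ be the closed set on which $\rho/2\pi$ satisfies a fixed Diophantine condition. At a point of $I_\gamma$, conjugate the map to a rotation. Monotonicity of the rotation number then shows that the pointwise Lipschitz constant of $\rho$, as a function of $\Omega$, is at most $1+o(1)$ there. Consequently
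$$|\rho(I_\gamma)|\le(1+o(1))\,|\Omega(I_\gamma)| .$$
The set $\rho(I_\gamma)$ contains all the chosen Diophantine angles in $\rho(I)$. Letting the Diophantine constant tend to zero sufficiently slowly with $\gamma$, we obtain $|I\setminus I_\gamma|\to0$.

Fix $J\in I_\gamma$, and parametrize the circle so that $\mathcal QZ(\theta)=Z(\theta+\rho)$. The near-identity map $\mathcal P$ commutes with $\mathcal Q$, so it preserves the circle. Since it commutes there with an irrational rotation, it is itself a rotation. This gives the solutions of Theorem 3, with $\nu=\frac12\gamma|\Omega|(1+o(1))$.

### B. Linear stability and finite rings

Let $\mathcal M(\theta)=D\mathcal Q(Z(\theta))$, with Bloch matrices $\mathcal M_\xi(\theta)$. By Lemma 1 these are close to the matrices of the envelope cycle, also for small complex $\xi$. Uniform exponential decay and exponential splittings persist under small perturbations.

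Choose a small $\xi_0>0$, independent of $\gamma$. Property (S) implies that products of the $\mathcal M_\xi$ along the rotation decay exponentially for $|\xi|\ge\xi_0$. For $|\xi|<4\xi_0$ there is an invariant line with an exponentially contracted complement. The splitting is analytic in $\xi$. It is smooth in $\theta$ because the base map is a rotation.

The multiplier on this line is close to one. Since $\rho$ is Diophantine, the nonconstant Fourier modes of its logarithm can be removed by rescaling a spanning vector. We obtain
$$
\mathcal M_\xi(\theta)e_\xi(\theta)=e^{\lambda_\gamma(\xi)}e_\xi(\theta+\rho),\qquad e_0=Z',\qquad e_{-\xi}=\bar e_\xi\quad(\xi\text{ real}). \tag{22}
$$
The function $\lambda_\gamma$ is analytic and vanishes at zero. By symmetry it is even, and real for real $\xi$. It converges to the exponent in (S) on a complex neighbourhood of zero. Cauchy's estimates therefore give
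$$\lambda_\gamma(\xi)\le-c\,\xi^2\qquad(|\xi|\le3\xi_0), \tag{23}$$
with $c>0$.

A ring admits only finitely many Bloch numbers. All directions transverse to the circle are therefore contracted exponentially. The stable foliation theorem [15] gives statement (a).

### C. The infinite lattice

We absorb the slowly decaying part of a perturbation into a local phase. This idea comes from the theory of diffusive stability of periodic patterns and oscillations [17]. Here it is adapted to a lattice map over an irrational rotation. All parameters are now fixed, and $\lesssim$ denotes inequality up to a constant.

Take smooth even cutoffs $\chi$ and $\chi_1$. Let $\chi=1$ on $[-\xi_0,\xi_0]$, with support in $(-2\xi_0,2\xi_0)$. Let $\chi_1=1$ on $[-2\xi_0,2\xi_0]$, with support in $(-3\xi_0,3\xi_0)$. For a real sequence $\phi$, define
$$(E(\theta)\phi)_n=\frac1{2\pi}\int\chi_1(\xi)\,e^{i\xi n}e_{\xi,n}(\theta)\,\hat\phi(\xi)\,d\xi ,$$
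and let $\Lambda$ be the Fourier multiplier $\chi_1e^{\lambda_\gamma}$. Both operators have rapidly decaying kernels. For Fourier support in $[-2\xi_0,2\xi_0]$, which includes constant sequences, (22) gives
$$\mathcal M(\theta)E(\theta)\phi=E(\theta+\rho)\Lambda\phi. \tag{24}$$

For a perturbation $g$, let $\Phi(\theta)g$ be the sequence whose Fourier transform is $\chi$ times the $e_\xi$-coordinate of the Bloch transform of $g$. Thus the symbol of $E\Phi$ is $\chi$ times the projection onto the critical line. With $\nabla\phi_n=\phi_{n+1}-\phi_n$, we have
$$
\begin{gathered}
\|\Lambda^j\Phi g\|_\infty\lesssim(1+j)^{-1/2}\|g\|_1,\qquad\|\nabla^2\Lambda^j\Phi g\|_1\lesssim(1+j)^{-1}\|g\|_1,\\
\|\mathcal M(\theta+(j-1)\rho)\cdots\mathcal M(\theta)(1-E\Phi)g\|_1\lesssim e^{-c'j}\|g\|_1 .
\end{gathered} \tag{25}
$$
The first bound follows by integrating (23). For the others, a kernel with symbol $f$ has $\ell^1$ norm $\lesssim\|f\|_2+\|f\|_2^{1/2}\|f'\|_2^{1/2}$. In the second bound these two $L^2$ norms are $O(j^{-5/4})$ and $O(j^{-3/4})$. In the third they are exponentially small.

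Expanding the symbol of $E$ in powers of $e^{i\xi}-1$ gives
$$E(\theta)=Z'(\theta)+Z^{(1)}(\theta)\nabla+E_2(\theta)\nabla^2,$$
where $E_2$ has a rapidly decaying kernel. Define the modulated pattern
$$\mathcal Z(\theta,\phi)_n=Z_n(\theta+\phi_n)+Z_n^{(1)}(\theta+\phi_n)\nabla\phi_n+(E_2(\theta)\nabla^2\phi)_n .$$

**Lemma 4.** *Let $\phi\in\ell^1$ have Fourier support in $[-2\xi_0,2\xi_0]$, and let $\|\phi\|_\infty+\|y\|_1$ be small. Then*
$$\mathcal Q(\mathcal Z(\theta,\phi)+y)=\mathcal Z(\theta+\rho,\Lambda\phi)+\mathcal M(\theta)y+\mathcal R,$$
$$\|\mathcal R\|_1\lesssim(\|\phi\|_\infty+\|y\|_1)(\|\nabla^2\phi\|_1+\|y\|_1). \tag{26}$$

*Proof.* For any constant $c$, Taylor's formula gives
$$
\mathcal Z(\theta,\phi)_m=Z_m(\theta+c)+[E(\theta+c)(\phi-c)]_m+O\big(|\phi_m-c|^2+|\nabla\phi_m|^2+|c|\,(h*|\nabla^2\phi|)_m\big), \tag{27}
$$
with a fixed, rapidly decaying sequence $h\ge0$.

The coupling in (1) is local. Gronwall's inequality with exponential weights therefore shows that $D\mathcal Q$ has an exponentially decaying kernel. It also bounds the quadratic Taylor remainder of $\mathcal Q$ at site $n$, for an increment $f$, by a constant times $\sum_me^{-|n-m|}|f_m|^2$.

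To estimate $\mathcal R_n$, take $c=\phi_n$ and expand $\mathcal Q$ about $Z(\theta+c)$. By (24), the linear phase term in (27) is mapped to $E(\theta+c+\rho)(\Lambda\phi-c)$. Compare this with (27) for $\mathcal Z(\theta+\rho,\Lambda\phi)$ at site $n$, using the same $c$. Note that $|\Lambda\phi-\phi|\lesssim h*|\nabla\phi|$, because $\lambda_\gamma(0)=0$.

Sum the remaining terms over $n$. The inequality $\sum_n|\phi_{n+m}-\phi_n|^2\le m^2\|\nabla\phi\|_2^2$ gives
$$\|\mathcal R\|_1\lesssim\|\nabla\phi\|_2^2+\|\phi\|_\infty\|\nabla^2\phi\|_1+\|\phi\|_\infty\|y\|_1+\|y\|_1^2 .$$
The third term accounts for replacing $\mathcal M(\theta+c)y$ by $\mathcal M(\theta)y$. Finally, summation by parts gives $\|\nabla\phi\|_2^2\le\|\phi\|_\infty\|\nabla^2\phi\|_1$. ∎

Write the $j$th iterate of the perturbed solution as $\mathcal Z(\theta_j,\phi^j)+y^j$, where $\theta_j=\theta_0+j\rho$ and
$$\phi^{j+1}=\Lambda\phi^j+\Phi g^{j+1},\qquad y^{j+1}=\mathcal M(\theta_j)y^j+(1-E\Phi)g^{j+1}.$$
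Here $E$ and $\Phi$ are evaluated at $\theta_{j+1}$. This representation is exact if $g=g^{j+1}$ solves
$$g+\big[\mathcal Z(\theta_{j+1},\Lambda\phi^j+\Phi g)-\mathcal Z(\theta_{j+1},\Lambda\phi^j)-E\Phi g\big]=\mathcal R .$$
The bracket vanishes at $g=0$ and has Lipschitz constant $O(\|\phi^j\|_\infty+\|g\|_1)$ in $\ell^1$. The contraction principle gives a solution with $\|g\|_1\le2\|\mathcal R\|_1$. The initial data are represented in the same way, starting from zero $\phi$ and $y$ and using the initial perturbation in place of $\mathcal R$.

Let $\epsilon_0=\|g^0\|_1$, and suppose that $\|g^i\|_1\le\epsilon_0(1+i)^{-3/2}$ for all $i\le j$. Summing the recursions with (25) gives
$$\|\phi^j\|_\infty\lesssim\epsilon_0(1+j)^{-1/2},\qquad\|\nabla^2\phi^j\|_1+\|y^j\|_1\lesssim\epsilon_0(1+j)^{-1}.$$
By (26), $\|g^{j+1}\|_1\lesssim\epsilon_0^2(1+j)^{-3/2}$. This closes the induction for small $\epsilon_0$.

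The distance from $Z(\theta_j)$ in $\ell^\infty$ is thus $O(\epsilon_0(1+j)^{-1/2})$. Continuous dependence extends the bound to intermediate times. This proves (b) and completes the proof of Theorem 3. ∎

## VI. Patterns in the presence of noise

The noise used in Ref. [2] is bounded. Add to Eq. (1) arbitrary forces bounded by $f$ at every site and time, or position kicks whose total size per site and field period is at most $f$.

For a stable pattern of Theorem 1 or 2, use the contracting iterate from Lemma 1. The distance $d_j$ from the pattern then satisfies
$$d_{j+1}\le\tfrac12d_j+Cf ,$$
with $C$ independent of the lattice length. For small $f$, every realization that starts nearby approaches an $O(f)$ neighbourhood of the pattern and stays there. On a fixed ring, the same argument applies to the distance from the torus of Theorem 3.

Weak bounded noise therefore cannot turn a stable spatial pattern into a spatio-temporal one. Beyond $\mathcal H$, the temporal modulation arises without noise, and on each ring it survives sufficiently weak noise.

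## VII. Conclusions

For any on-site anharmonicity with $9\omega_0^2K_4\ne10K_3^2$, the driven KG lattice has exponentially stable patterns of every period $N\ge3$. A soft lattice also has one of period two. The 3-LSM pattern has the explicit limiting stability region (12). Along the whole arc $\mathcal H$ it gives way to a pattern of doubled spatial period, modulated at a frequency close to $K_2/(\sqrt2\,\omega)$. Spatio-temporal patterns can therefore be permanent, stable states of Eq. (1) at arbitrary lattice length. Equations (2) and (4) give the required field amplitude and frequency.

The results hold for $\gamma\omega_0\ll K_2\ll\omega_0^2$, and Theorem 3 holds near its threshold. They do not cover the particular simulations of Ref. [2], where the coupling is not small. Growth of these patterns from random initial data, and the further transition to chaos suggested there, are not addressed.
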